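\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rsp}{\mathcal{R}}
\newcommand{\rsa}{\mathcal{R}^\ast}
\newcommand{\mat}{\mathcal{M}}
\newcommand{\ar}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\title{Uniform oriented matroids on 10 and 12 points with disconnected realization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give uniform oriented matroids with disconnected realization spaces
in rank 3 on 12 points, and in ranks 4 and 5 on 10 points.
The smallest earlier example has 13 points and is not uniform.
Combining our examples with results of Corey and Luber, we also show that
a realization space which is not a manifold occurs in rank $r$ on $n$ points
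if and only if $(r-2)(n-r-2)\geq 7$.
\end{abstract}

\section{Oriented Matroids and Realization Spaces}
Let $1\leq r\leq n$, and let $X=(x_1,\dots,x_n)$ be a real $(r,n)$ matrix
of rank $r$. The signs of its maximal minors,
\[ \chi_X(i_1,\dots,i_r):=\sgn\det(x_{i_1},\dots,x_{i_r}), \]
form the {\it chirotope} of $X$. The pair $\pm\chi_X$ defines an
{\it oriented matroid} of rank $r$ on $n$ points.
All oriented matroids in this paper come from matrices in this way;
for the general theory we refer to \cite{bjo}.
We write $\mat(\chi)$ for the oriented matroid with chirotope $\chi$.
It is {\it uniform} if $\chi$ is non-zero on every tuple of distinct indices.

\begin{dfn}
The realization space of $\mat=\mat(\chi)$ is
\[ \rsp(\mat):=\{X\mid \chi_X=\pm\chi\}/GL(r,\R). \]
\end{dfn}

Passing to row spaces, we regard $\rsp(\mat)$ as a semialgebraic subset
of the Grassmannian. We call such a subset {\it irreducible}
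if its Zariski closure is irreducible.

The question whether $\rsp(\mat)$ must be connected goes back to
Ringel~\cite{rin}, and Mn\"ev's universality theorem~\cite{mne}
answers it in the negative. The problem is then to find the smallest
counterexamples. In rank 3, Jaggi, Mani-Levitska, Sturmfels and White
gave a uniform one on 17 points~\cite{jag}.
Suvorov~\cite{suv} and Richter-Gebert~\cite{ric} gave examples on 14 points,
and Tsukamoto~\cite{tsu} gave non-uniform examples on 13 points.
To our knowledge, 13 has remained the smallest number in any rank,
and 14 the smallest in the uniform case.
In the other direction, realization spaces are connected for $n\leq 8$
(see \cite{bjo,tsu}), and for uniform oriented matroids of rank 3
on 9 points~\cite{ri9}.

Our main result is the following.
\begin{thm}\label{mt1}
There are uniform oriented matroids with disconnected realization spaces
of rank $3$ on $12$ points, of rank $4$ on $10$ points,
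and of rank $5$ on $10$ points.
More generally, there is one of rank $r$ on $n$ points whenever
\begin{equation}
(r-2)(n-r-2)\geq 7. \label{range}
\end{equation}
\end{thm}

Hence the least number of points of an oriented matroid with a disconnected
realization space is 9 or 10. We have not been able to decide which.
For uniform oriented matroids, the only pairs $(r,n)$ left open are,
up to duality, $(3,10)$, $(3,11)$ and $(4,9)$.

Tsukamoto also found a connected, non-irreducible realization space
on 13 points. For the existence of a non-irreducible connected component,
the range (\ref{range}) is exactly the right one.
\begin{thm}\label{mt2}
Each of the following statements is equivalent to {\rm (\ref{range})}.
\begin{enumerate}
\item For some oriented matroid $\mat$ of rank $r$ on $n$ points,
$\rsp(\mat)$ has a non-irreducible connected component.
\item For some oriented matroid $\mat$ of rank $r$ on $n$ points,
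$\rsp(\mat)$ is not a topological manifold near one of its points.
\end{enumerate}
\end{thm}

The necessity of (\ref{range}) in Theorem \ref{mt2} is deduced from
computer-assisted theorems of Corey and Luber~\cite{cor} on complex
realization spaces of matroids. They also found a singular complex
realization space in rank 3 on 12 points, and they left the existence of
singularities open for 13 pairs $(r,n)$.
Our examples show that singularities occur for all of these pairs.

As in \cite{tsu}, we start from a symmetric configuration at which
the last determinant of a construction sequence splits into two factors.
What we add are smaller configurations, and inequalities which keep
the two sides apart after {\it all} incidences have been removed.
The proof of Theorem \ref{mt1} can be checked by hand.

\section{Construction of the three examples}
In each example we prescribe a shape of matrices and a matrix $X_0$ of
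that shape. Some columns are fixed unit vectors, and others,
called {\it points}, have a fixed coordinate equal to 1.
In ranks 3 and 5 we identify matrices which differ by a translation.

Let $\Omega$ be the open set of matrices of the given shape in which
every maximal minor that is non-zero at $X_0$ has the same sign as at $X_0$.
Put $\chi^0=\chi_{X_0}$. If $\chi$ agrees with $\chi^0$ wherever
$\chi^0\neq0$, then a linear map and positive scalings of the columns
bring any realization of $\chi$ into $\Omega$.
This gives a rational isomorphism
\[ \rsp(\mat(\chi))\cong\rsa(\chi)\times(0,\infty)^N,\qquad
\rsa(\chi):=\{X\in\Omega\mid\chi_X=\chi\}, \]
for a suitable $N$.

We will list inequalities $f_1>0,\dots,f_\ell>0$.
Each $f_i$ is a maximal minor vanishing at $X_0$, multiplied by a rational
function of constant non-zero sign on $\Omega$.
In ranks 4 and 5 the list covers all minors vanishing at $X_0$.
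In rank 3 there are two more, and they have the form
$\varphi_1f_1+\varphi_2f_2$ with polynomials $\varphi_1,\varphi_2$ and
$\varphi_1(X_0)\neq0$. We set
\[ S=\{X\in\Omega\mid f_1=\dots=f_{\ell-1}=0\},\qquad
\Omega^+=\{X\in\Omega\mid f_1>0,\dots,f_\ell>0\}, \]
and verify the following two conditions.
\begin{itemize}
\item[(A)] The differentials $df_1,\dots,df_{\ell-1}$ are independent at $X_0$.
On $S$ we have $f_\ell=gh$, where $g,h$ are rational functions without poles
on $S$, which vanish at $X_0$ and have independent differentials there.
\item[(B)] There is a continuous function $\Phi$ on $\Omega$
with no zero on $\Omega^+$, whose restriction to $S$ is $g$ times
a continuous function non-zero at $X_0$.
\end{itemize}

\begin{lem}\label{crit}
Under {\rm (A)} and {\rm (B)}, we have
$\rsa(\chi^0)=\{X\in S\mid gh=0\}$, and there is a uniform chirotope
$\chi^+$ such that $\rsa(\chi^+)$ is disconnected.
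\end{lem}
\begin{proof}
The first assertion is immediate.
By (A), for small $\varepsilon>0$ there are points $X_+,X_-\in S$ near $X_0$
with $g=h=\varepsilon$ and $g=h=-\varepsilon$, respectively.
At both points $f_\ell>0$, and $\Phi(X_+)\Phi(X_-)<0$.
Since $f_1,\dots,f_{\ell-1}$ are part of a coordinate system near $X_0$,
we can move both points slightly so that $f_2=\delta^2$ and $f_i=\delta$
for the other $i<\ell$.
For sufficiently small $\delta>0$, the two resulting matrices have the same
uniform chirotope $\chi^+$, and $\Phi$ still has opposite signs at them.
But $\Phi$ has no zero on $\rsa(\chi^+)\subset\Omega^+$.
\end{proof}

Our points come in pairs $p_i,p_i'$. In ranks 3 and 5 we put
\[ m_i=\tfrac12(p_i+p_i'),\qquad d_i=\tfrac12(p_i-p_i'). \]
We denote by $v\wedge w$ the determinant of the first two coordinates
of $v$ and $w$. We write
$\ar{1,2,3'}=(p_2-p_1)\wedge(p_3'-p_1)$, and similarly for other triples.

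In these two examples $p_i'=-p_i$ at $X_0$, and every coordinate of the
difference of two points is a maximal minor up to sign. In the formulas
\[ 2(d_i+d_j)=(p_i-p_j')+(p_j-p_i'),\qquad
2(d_i-d_j)=(p_i-p_j)+(p_j'-p_i'), \]
the two summands are equal at $X_0$. This proves the following rule.
\begin{itemize}
\item[($*$)] A coordinate of $d_i$ or of $d_i\pm d_j$ which is non-zero at $X_0$
keeps its sign throughout $\Omega$.
\end{itemize}

\subsection*{Rank 3 on 12 points}
The columns are $e_1,e_2$, eight points $(p_i,1),(p_i',1)$ with
$p_i=(x_i,y_i)$ and $p_i'=(x_i',y_i')$, and two vectors $q_1,q_2\in\R^3$.
The matrix $X_0$ is given by
\begin{gather*}
p_1=(1,-4),\quad p_2=(-3,2),\quad p_3=(1,1),\quad p_4=(7,2),\quad p_i'=-p_i,\\
q_1=(-6,-1,0),\qquad q_2=(-8,-3,0).
\end{gather*}
The columns $e_1,e_2,q_1,q_2$ are the directions of slopes
$0,\infty,\frac16,\frac38$.
The lines $p_ip_i'$ have slopes $-4,-\frac23,1,\frac27$.
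Up to the central symmetry, the other slopes are
\[
\begin{array}{c|cccccc}
ij&12&13&14&23&24&34\\ \hline
p_ip_j&-3/2&\infty&1&-1/4&0&1/6\\
p_ip_j'&1&-3/2&-1/4&-3/2&1&3/8
\end{array}
\]
So exactly 16 minors vanish. Let $f_1,f_2$ be the last coordinates
of $q_1,q_2$. The two minors $\det(e_i,q_1,q_2)$ have the form
$\varphi_1f_1+\varphi_2f_2$ required above.
On the other 14 we impose
\begin{gather}
f_1>0,\qquad f_2>0,\label{3a}\\
\det(p_4',p_3',q_1)<0<\det(p_3,p_4,q_1),\label{3b}\\
\det(p_3',p_4,q_2)<0<\det(p_4',p_3,q_2),\label{3c}\\
x_1>x_3,\quad x_1'>x_3',\quad y_2>y_4,\quad y_2'>y_4',\label{3d}\\
\ar{1,2,3'}<0<\ar{1',2',3},\qquad \ar{1',2,4'}<0<\ar{1,2',4}.\label{3e}
\end{gather}
In (\ref{3b}) and (\ref{3c}), a point $p$ stands for its column $(p,1)$.
We take $f_{14}=\ar{1,2',4}$.

Let us check (A). The equations corresponding to (\ref{3a})--(\ref{3c})
determine the directions $q_1,q_2$, and make $p_3p_4p_3'p_4'$ a parallelogram.
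The next seven equations determine
$x_1,x_1',y_2,y_2',x_2,x_2',y_1'$ in turn.
Each step is non-degenerate at $X_0$, so the 13 differentials are independent.

On $S$, move the center of the parallelogram to the origin and scale the axes
so that $p_3=(1,1)$. Write $p_4=(b,c)$, $p_1=(1,u)$, $p_1'=-(1,u')$. Then
\[ p_2=\Bigl(\frac{2(c+1)}{u+1}-1,\,c\Bigr),\qquad
p_2'=-\Bigl(\frac{2(c+1)}{u'+1}-1,\,c\Bigr). \]
With $\kappa=2(c+1)/(b-1)$ and
$R(u,u')=uu'+(\kappa+1)u'+c(u+1-\kappa)$, we obtain
\[ \ar{1',2,4'}=\frac{b-1}{u+1}R(u,u'),\qquad
\ar{1,2',4}=\frac{b-1}{u'+1}R(u',u). \]
Since $R(u,u')=0$ on $S$, it follows that $f_{14}=gh$ with
\[ g=u-u',\qquad h=\frac{b-1}{u'+1}(\kappa+1-c). \]
At $X_0$ we have $(u,u',\kappa,c)=(-4,-4,1,2)$, so $g=h=0$.
The forms $du-du'$, $d\kappa-dc$ and $dR=-2du-2du'-6d\kappa-4dc$
are independent, which proves (A).

Let $\Phi$ be the second coordinate of $m_1-m_3$.
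On $S$ it is a positive multiple of $g$. Thus (B) follows from
the next proposition.

\begin{prop}
In the example of rank $3$, $\Phi$ has no zero on $\Omega^+$.
\end{prop}
\begin{proof}
We first show that both coordinates of
$\nu=(\nu_1,\nu_2):=m_4-m_3$ are positive.
By (\ref{3a}), $q_1$ and $q_2$ represent points of the affine plane.
By the definition of $\Omega$, they lie to the left of $p_3$,
and $p_3$ lies above the lines $p_4'p_3'$ and $p_3'p_4$.
By (\ref{3b}), $q_1$ lies above $p_3p_4$ and below $p_4'p_3'$.
So these two lines cross to the left of $p_3$, and $p_3p_4$ has
the larger slope.
In the same way, (\ref{3c}) shows that $p_4'p_3$ has a larger slope
than $p_3'p_4$.

Put $v=p_3'-p_4'$ and $w=p_3-p_4'$, so that $p_4-p_3=v+2\nu$ and
$p_4-p_3'=w+2\nu$. On $\Omega$ these four vectors have positive coordinates,
and $v\wedge w>0$.
The comparisons of slopes say that $v\wedge\nu>0$ and $\nu\wedge w>0$.
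Hence $\nu$ is a positive combination of $v$ and $w$, and $\nu_1,\nu_2>0$.

Now write $d_i=(\xi_i,\eta_i)$ and
\[ m_1-m_3=(\alpha,\Phi),\qquad m_2-m_3=(t,\beta+\nu_2). \]
We have $\alpha,\beta>0$ by (\ref{3d}). From (\ref{3e}) we get
\begin{align*}
0&>\tfrac12\bigl(\ar{1,2,3'}-\ar{1',2',3}\bigr)\\
&=(m_1-m_3)\wedge(d_2+d_3)+(d_1+d_3)\wedge(m_2-m_3)\\
&=-(\xi_2+\xi_3)\Phi-(\eta_1+\eta_3)t
+(\eta_2+\eta_3)\alpha+(\xi_1+\xi_3)(\beta+\nu_2),\\[1ex]
0&<\tfrac12\bigl(\ar{1,2',4}-\ar{1',2,4'}\bigr)\\
&=-(m_1-m_4)\wedge(d_2+d_4)+(d_1-d_4)\wedge(m_2-m_4)\\
&=(\xi_2+\xi_4)(\Phi-\nu_2)+(\eta_4-\eta_1)t-(\eta_2+\eta_4)\alpha
-(\xi_4-\xi_1)\beta+(\eta_1+\eta_2)\nu_1.
\end{align*}
With their coefficients evaluated at $X_0$, these two linear forms are
\[ 2\Phi+3t+3\alpha+2(\beta+\nu_2),\qquad
4(\Phi-\nu_2)+6t-4\alpha-6\beta-2\nu_1. \]
By ($*$), all coefficients keep their signs on $\Omega$.
If $\Phi=0$, the first inequality gives $t<0$ and the second gives $t>0$,
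a contradiction.
\end{proof}

\subsection*{Rank 4 on 10 points}
From now on, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.
The matrices have the shape $(I_4\mid A)$, where the columns of $A$ are
$(1,x_i,y_i,z_i)$ and $(1,x_i',y_i',z_i')$, in the order $1,2,3,1',2',3'$.
The matrix $X_0$ is given by
\[
A_0=\left(\begin{array}{rrrrrr}
1&1&1&1&1&1\\
10&5&11&10&5&11\\
1&-4&2&-1&4&-2\\
10&-5&-1&-10&5&1
\end{array}\right).
\]
For each column of $A$ we put $v=1/y$, $w=z/y$ and $\rho=z/x$.

Apart from $\det I_4$, the maximal minors of $X_0$ are, up to sign, the minors of $A_0$ of all sizes.
No entry is zero. The vanishing minors of size 2 are the eight expressing
$x_i=x_i'$, $w_i=w_i'$, $\rho_1=\rho_2'$ and $\rho_2=\rho_1'$.
For the larger ones, put $\Delta_k=x_i-x_j$ and $\Gamma_k=y_iz_j-y_jz_i$,
so that
\[ (\Delta_k)=(-6,1,5),\qquad(\Gamma_k)=(14,21,35). \]
A minor of size 3 containing both columns of a pair is $\pm2$ times an entry
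times some $\Delta_k$ or $\Gamma_k$. The other minors of size 3 are the signed
sums of the three entries of
\begin{align*}
(y_k\Delta_k)&=(-6,-4,10),&(z_k\Delta_k)&=(-60,-5,-5),\\
(\Gamma_k)&=(14,21,35),&(x_k\Gamma_k)&=(140,105,385).
\end{align*}
Exactly four of these vanish. The minors of size 4 are
$\pm4\Delta_k\Gamma_k$ and $\pm2(\Delta_i\Gamma_j\pm\Delta_j\Gamma_i)$.
They are non-zero because the ratios $|\Gamma_k/\Delta_k|$ are distinct.

For triples $a,b$ define
\[ L(a;b)=b_1(a_2-a_3)+b_2(a_3-a_1)+b_3(a_1-a_2). \]
The four vanishing minors of size 3 correspond to
\begin{align*}
D&=L(x_1,x_2,x_3;y_1,y_2,y_3),&D'&=L(x_1',x_2',x_3';y_1',y_2',y_3'),\\
E&=L(w_1,w_2,w_3';v_1,v_2,v_3'),&E'&=L(w_1',w_2',w_3;v_1',v_2',v_3).
\end{align*}
We impose the 12 inequalities
\begin{gather}
x_1'<x_1,\quad x_2'>x_2,\quad x_3'>x_3,\quad D<0,\quad D'<0,\label{4a}\\
w_1'<w_1,\quad w_2'<w_2,\quad w_3'<w_3,\quad E<0,\quad E'<0,\label{4b}\\
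\rho_2'>\rho_1,\qquad\rho_1'<\rho_2,\label{4c}
\end{gather}
and take $f_{12}=-E'$.

To check (A), use $(x,y,w)$ as coordinates for each column.
Eight of the equations of $S$ read
\[ x_i'=x_i,\quad w_i'=w_i,\quad y_1'=-\theta y_1,\quad y_2'=-y_2/\theta,
\qquad\text{where }\theta=-\rho_2/\rho_1. \]
The equations $D=D'=E=0$ then determine $x_3,y_3',w_3$ in turn.
So the 11 differentials are independent, and
$x_1,x_2,y_1,y_2,y_3,w_1,w_2$ are coordinates on $S$.
Define $\lambda,\mu,s,t$ by
\[ y_3=\lambda y_1+(1-\lambda)y_2,\quad v_3'=\mu v_1+(1-\mu)v_2,\quad
s=\frac{\lambda y_1}{y_3},\quad t=\frac{\mu v_1}{v_3'}. \]
From $D=D'=0$ we get $y_3'=\lambda y_1'+(1-\lambda)y_2'$, that is,
$v_3=-\bigl(s\theta+(1-s)/\theta\bigr)v_3'$.
From $E=0$ we get $w_3=\mu w_1+(1-\mu)w_2$. Therefore
\begin{align*}
E'&=(w_1-w_2)\bigl(v_3-\mu v_1'-(1-\mu)v_2'\bigr)\\
&=(w_1-w_2)v_3'\Bigl(-s\theta-\frac{1-s}{\theta}+\frac{t}{\theta}+(1-t)\theta\Bigr).
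\end{align*}
Thus $f_{12}=gh$ with
\[ g=\theta-1/\theta,\qquad h=(w_1-w_2)v_3'\,(s+t-1). \]
At $X_0$ we have $\theta=1$ and $\partial g/\partial x_1\neq0$.
If only $y_3$ moves away from its value 2, then $g$ stays zero and
$s+t-1=(4/y_3-y_3)/5$. This proves (A).

Put $\Phi=y_2'/y_2-y_1'/y_1$, which equals $g$ on $S$.

\begin{prop}
In the example of rank $4$, $\Phi$ has no zero on $\Omega^+$.
\end{prop}
\begin{proof}
Let $a,a',b$ be triples and put $\delta_i=a_i'-a_i$.
For any number $c$, expansion of both sides gives
\begin{multline}
(c\,a_1'a_2'-b_3a_1a_2)\Bigl(\frac1{a_2'}-\frac1{a_1'}\Bigr)
=L(a';b_1,b_2,c)-L(a;b)\\
+\Bigl(b_2-\frac{b_3a_2}{a_1'}\Bigr)\delta_1
+\Bigl(\frac{b_3a_1}{a_2'}-b_1\Bigr)\delta_2+(b_1-b_2)\delta_3.\label{id}
\end{multline}
We use the following inequalities. They are read off from $A_0$
and hold on all of $\Omega$, since they express signs of minors:
\begin{gather*}
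0<x_2'<x_1,\quad x_2'<x_1',\quad 0<x_2,\quad
y_2<0<y_1<y_3,\quad y_3'<y_1'<0,\\
0<w_2'<w_1',\quad 0<w_1,\quad 0<w_2,\quad z_1'<z_2<0,\quad\rho_2<0<\rho_1.
\end{gather*}
Suppose that $\Phi=0$ at a point of $\Omega^+$. Then $y_1'=-\nu y_1$ and
$y_2'=-\nu y_2$ for some $\nu>0$.

First apply (\ref{id}) to $a=(x_i)$, $a'=(x_i')$, $b=(y_i)$ and $c=-y_3'/\nu$.
The first two terms on the right are $-D'/\nu$ and $-D$.
The coefficients of $\delta_1,\delta_2,\delta_3$ have signs $-,+,+$.
By (\ref{4a}) all five terms are positive, and hence
\begin{equation}
|y_3'|\,x_1'x_2'>\nu\,y_3\,x_1x_2.\label{first}
\end{equation}

Next apply (\ref{id}) to $a=(w_1,w_2,w_3')$, $a'=(w_1',w_2',w_3)$,
$b=(v_1,v_2,v_3')$ and $c=-\nu v_3$.
The first two terms are $-\nu E'$ and $-E$. The coefficient of $\delta_1$ is
\[ v_2\Bigl(1-\frac{z_2}{z_1'}\cdot\frac{y_1'}{y_3'}\Bigr)<0, \]
and those of $\delta_2,\delta_3$ have signs $-,+$.
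By (\ref{4b}) all five terms are again positive, and hence
\begin{equation}
\nu\,|y_3'|\,w_1'w_2'<y_3\,w_1w_2.\label{second}
\end{equation}

Dividing (\ref{second}) by (\ref{first}), we get
$\nu^2w_1'w_2'/(x_1'x_2')<w_1w_2/(x_1x_2)$.
As $\rho=yw/x$, this means $|\rho_1'\rho_2'|<|\rho_1\rho_2|$,
which contradicts (\ref{4c}).
\end{proof}

\subsection*{Rank 5 on 10 points}
The columns are $e_1,\dots,e_4$ and six points $(p_i,w_i,1),(p_i',w_i',1)$,
where $p_i=(x_i,y_i,z_i)$ and $p_i'=(x_i',y_i',z_i')$.
The matrix $X_0$ is given by
\begin{gather*}
p_1=(1,4,1),\quad p_2=(4,1,-1),\quad p_3=(2,3,3),\quad p_i'=-p_i,\\
(w_1,w_2,w_3)=(w_1',w_2',w_3')=(1,-1,-3).
\end{gather*}

A maximal minor containing $a+1$ points is the affine determinant of their
projections to $a$ of the coordinates $x,y,z,w$.
For $a=1$, the vanishing minors express $w_i=w_i'$, $z_1=z_2'$ and $z_2=z_1'$.
Put $\Delta_k=w_i-w_j$, so that $(\Delta_k)=(2,-4,2)$.
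For a coordinate plane of the $xyz$-space, let $\Gamma_k$ be the determinant
of the projections of $p_i,p_j$. We have
\[
\begin{array}{c|c|c}
&(\Gamma_k)&(|\Gamma_k/\Delta_k|)\\ \hline
xy&(10,5,-15)&(5,5/4,15/2)\\
xz&(14,-1,-5)&(7,1/4,5/2)\\
yz&(6,-9,-5)&(3,9/4,5/2)
\end{array}
\qquad
\begin{array}{l}
(x_k\Delta_k)=(2,-16,4),\\
(y_k\Delta_k)=(8,-4,6),\\
(z_k\Delta_k)=(2,4,6).
\end{array}
\]
For $a=2$, a minor containing a pair is $\pm2\Gamma_k$, or $\pm2\Delta_k$
times a non-zero coordinate. The others are the signed sums of the entries of
the three triples $(\Gamma_k)$ and of the three triples on the right.
Exactly four of them vanish.
For $a=3$ and a projection involving $w$, the minors are $\pm4\Delta_k\Gamma_k$
and $\pm2(\Delta_i\Gamma_j\pm\Delta_j\Gamma_i)$, all non-zero by the table.
In the $xyz$-space, the three minors made of two pairs vanish,
and the others are $\pm2\det(p_1,p_2,p_3)=\mp80$.
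For $a=4$ the minors are $\pm160\Delta_k$. So exactly 12 minors vanish.

On $\Omega$, the signs of $d_i\wedge d_j$ and $\det(d_1,d_2,d_3)$ are constant.
Indeed, $4d_i\wedge d_j=\ar{i',i,j}-\ar{i',i,j'}$ is a sum of two signed minors
which are equal at $X_0$. Likewise, taking $p_1'$ as the origin and expanding,
we write $8\det(d_1,d_2,d_3)$ as a sum of four signed minors
which are equal at $X_0$. Let
\[ E_k=\frac{\det(m_i-m_j,d_i,d_j)}{\det(d_1,d_2,d_3)} \]
be the coefficient of $d_k$ in $m_i-m_j$. Its numerator is a constant multiple
of the affine determinant of $p_i,p_i',p_j,p_j'$. We impose
\begin{gather}
E_1>0,\quad E_2<0,\quad E_3<0,\qquad\ar{1',2',3'}<0<\ar{1,2,3},\label{5a}\\
z_1>z_2',\quad z_1'>z_2,\qquad w_1<w_1',\quad w_2>w_2',\quad w_3>w_3',\label{5b}\\
\frac{z_2-z_3'}{z_1-z_2}>\frac{w_2-w_3'}{w_1-w_2},\qquad
f_{12}:=\frac{w_2'-w_3}{w_1'-w_2'}-\frac{z_3-z_2'}{z_2'-z_1'}>0.\label{5c}
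\end{gather}
All numerators and denominators in (\ref{5c}) are positive on $\Omega$.

We check (A). The $E_k$ are independent linear forms in $m_1,m_2,m_3$.
They vanish exactly when the three lines $p_ip_i'$ have a common point.
Taking it as the origin, we write $p_i'=-\nu_ip_i$.
The equations $z_1=z_2'$ and $z_2=z_1'$ give
$\nu_1=\theta$ and $\nu_2=1/\theta$, where $\theta=-z_2/z_1$.
The two collinearities in the $xy$-plane give, with a parameter $\tau$,
\[ (x_3,y_3)=\tau(x_1,y_1)+(1-\tau)(x_2,y_2),\qquad
1/\nu_3=\tau/\theta+(1-\tau)\theta. \]
The remaining four equations of $S$ determine $w_1',w_2',w_3',w_3$.
So the 11 differentials are independent, and $p_1,p_2,\tau,z_3,w_1-w_2$
are coordinates on $S$. There we have
\[ f_{12}=\frac{(1-\theta)z_1-(1-\nu_3)z_3}{z_1-z_2}=gh, \]
where
\[ g=z_1-\nu_3z_3\Bigl(\frac\tau\theta+\tau-1\Bigr),\qquad
h=\frac{1-\theta}{z_1-z_2}. \]
At $X_0$ we have $\theta=\nu_3=1$ and $\tau=2/3$. Hence $g=h=0$,
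$\partial g/\partial z_3\neq0$, $\partial h/\partial z_3=0$ and $dh\neq0$.
This proves (A).

Write $\zeta_i$ and $\mu_i$ for the $z$-coordinates of $d_i$ and $m_i$.
On $\Omega$ we define numbers $\lambda_i$ and linear forms $F_i$ on $\R^3$ by
\[ \lambda_i=-\frac{d_i\wedge(d_j-d_k)}{\zeta_i},\qquad
F_i(v)=v\wedge(d_j-d_k)+\lambda_i\,z(v). \]
Then $F_i(d_i)=0$ and
\begin{equation}
\sum_iF_i(m_i)=\tfrac12\bigl(\ar{1,2,3}-\ar{1',2',3'}\bigr)
+\sum_i\lambda_i\mu_i.\label{sum}
\end{equation}
By ($*$), the $xy$-projection of $d_i$ stays in the first quadrant,
and that of $d_j-d_k$ stays in the fourth quadrant for $i=1,2$
and in the second for $i=3$. Also $\zeta_1,\zeta_3>0>\zeta_2$.
Therefore $\lambda_1>0$ and $\lambda_2,\lambda_3<0$ on $\Omega$.

Put $\Phi=\lambda_1+\lambda_2+\lambda_3$.
On $S$, with the origin chosen as above, $m_i$ is a multiple of $d_i$ and
$\mu_1=\mu_2$. So (\ref{sum}) gives $\Phi\mu_1=\lambda_3(\mu_1-\mu_3)$.
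Here $2\mu_1=(1-\theta)z_1$ and $2(\mu_1-\mu_3)=(1-\theta)g$.
Thus $\Phi=\lambda_3g/z_1$ where $\theta\neq1$, and by continuity on all of $S$.

\begin{prop}
In the example of rank $5$, $\Phi$ has no zero on $\Omega^+$.
\end{prop}
\begin{proof}
From (\ref{5b}) we get $\mu_1>\mu_2$, or equivalently $z_1-z_2>z_2'-z_1'$.
From (\ref{5b}) and (\ref{5c}) we get
\[ \frac{z_2-z_3'}{z_1-z_2}>\frac{w_2-w_3'}{w_1-w_2}
>\frac{w_2'-w_3}{w_1'-w_2'}>\frac{z_3-z_2'}{z_2'-z_1'}. \]
It follows that $z_2-z_3'>z_3-z_2'$, that is, $\mu_2>\mu_3$.

Suppose that $\Phi=0$. Then
\[ \sum_i\lambda_i\mu_i=-\lambda_2(\mu_1-\mu_2)-\lambda_3(\mu_1-\mu_3)>0, \]
so the right side of (\ref{sum}) is positive by (\ref{5a}).
On the other hand $F_1+F_2+F_3=0$, and hence $F_j(d_k)=-F_i(d_k)$.
Expanding each $m_i$ in the basis $d_1,d_2,d_3$, we find
\[ \sum_iF_i(m_i)=F_2(d_1)E_1+F_3(d_2)E_2-F_2(d_3)E_3. \]
Since $d_1\wedge d_3<0<d_2\wedge d_1$ on $\Omega$, we have
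\begin{gather*}
F_2(d_1)=d_1\wedge d_3+\lambda_2\zeta_1<0,\qquad
F_3(d_2)=d_2\wedge d_1+\lambda_3\zeta_2>0,\\
F_2(d_3)=d_1\wedge d_3+\lambda_2\zeta_3<0.
\end{gather*}
By (\ref{5a}) the left side of (\ref{sum}) is negative, a contradiction.
\end{proof}

\subsection*{The remaining ranks and sizes}
The pairs $(r,n-r)$ satisfying (\ref{range}) are exactly those which are
componentwise at least one of
\[ (3,9),\quad(4,6),\quad(5,5),\quad(6,4),\quad(9,3). \]
Taking the orthogonal complement of the row space is an isomorphism of
Grassmannians which preserves the maximal minors up to fixed signs and a
common factor. It identifies $\rsp(\mat)$ with the realization space of the
dual oriented matroid, and exchanges $r$ and $n-r$.
To pass from our three examples to the whole range (\ref{range}),
it is therefore enough to add one point without changing the rank.

\vspace{0.7\baselineskip}
\noindent
{\it Proof of Theorem \ref{mt1}.}
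The three examples satisfy (A) and (B), so Lemma \ref{crit} gives the cases
$(r,n)=(3,12),(4,10),(5,10)$.

Let $X,X'$ have the same uniform chirotope and lie in different components of
its realization space. Append to each matrix the combination of its first $r$
columns with coefficients $1,\varepsilon,\dots,\varepsilon^{r-1}$.
For small $\varepsilon>0$, the new minors are non-zero and their signs depend
only on the old chirotope. So both matrices realize the same uniform oriented
matroid on $n+1$ points. They lie in different components, because deleting
the new column is a continuous map of realization spaces. \qed

\vspace{0.7\baselineskip}
\noindent
{\it Proof of Theorem \ref{mt2}.}
In each example, the connected component of $X_0$ in $\rsp(\mat(\chi^0))$
is contained in $\{g=0\}\cup\{h=0\}$. By (A) it is contained in neither set,
so it is not irreducible.
Near $X_0$ it is homeomorphic to the union of two distinct hyperplanes through
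the origin of a Euclidean space, which is not a manifold by invariance of domain.
Now append a generic column to $X_0$. Near the new matrix, the realization space
is the product of the old one with an open subset of $\R^r$,
and $gh=0$ still holds everywhere. So both properties persist.
Together with duality, this proves both statements under (\ref{range}).

Suppose that (\ref{range}) fails. By duality we may assume that $r\leq2$,
or $r=3$ and $n\leq11$, or $r=4$ and $n\leq9$.
Let $V$ be the stratum of the complex Grassmannian in which a maximal minor
vanishes exactly when the chirotope of $\mat$ does.
Then $V$ is smooth. For $r\leq2$ this is elementary, since the only conditions
are that certain columns are zero or parallel.
In the other two cases it is \cite[Theorems 1.1 and 1.3]{cor};
the spaces in those statements differ from $V$ only by the scalings of the
columns, see \cite[\S2.4]{cor}.
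Hence $V(\R)$ is a manifold near each point, and so is its open subset $\rsp(\mat)$.
The irreducible components of $V$ are disjoint, so a connected component
of $\rsp(\mat)$ lies in one of them. Being a non-empty open set of smooth
real points, it is Zariski dense there, and thus irreducible. \qed

\end{document}
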